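\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
{\large On Helical Torsion and the Vacuum of a Superconductor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The torsion-shifted vacuum of the Landau-Ginzburg theory is found exactly, with electromagnetic back-reaction. A periodic torsion gives a shifted constant gap, with a Maxwell field proportional to its curl, only if it is a helix up to a curl-free field. We then ask when this solution, or the normal state that succeeds it, is the unique three-dimensional ground state at every torsion strength. In a type I superconductor this holds for every pitch. In a type II superconductor the critical wavenumber is comparable to $(M_H^2-M_A^2)^{1/2}$, where $M_H$ and $M_A$ are the Higgs and photon masses. Once $M_H/M_A$ exceeds an absolute constant, the critical wavenumber is exactly $M_H$.
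\end{abstract}

D'Auria and Regge \cite{DR} compared gravitational instantons with flux tubes. Following them, Garcia de Andrade \cite{GA1,GA2} added the torsion vector $Q$ to the Landau-Ginzburg covariant derivative. He argued that the vacuum gap is shifted by a term in $Q^2$ and, separately, that the Maxwell field can be proportional to the curl of $Q$. The first argument drops the coupling of $Q$ to the current, and neither compares the solution with competing states. It remained open which torsions admit such a state, and whether it has less energy than, say, an array of Abrikosov tubes.

A prescribed torsion acts like an applied magnetic field, so the closest results come from ordinary superconductivity. Uniform superconductivity in a magnetic spiral has long been compared with particular competing states \cite{BV,Ku}. Neupert and Sigrist \cite{NS} reduced the onset of superconductivity in a helical magnetization to Mathieu's equation and found a linear criterion for an inhomogeneous onset. Helffer and Kachmar \cite{HK} obtained eigenvalue asymptotics in helical fields. Rom\'an \cite{Ro} proved global minimality of the three-dimensional Meissner state in a bounded sample below the first critical field, in the extreme type II limit. The results below are nonlinear, hold at finite coupling and all field strengths, and assume no ansatz for the competitors. To our knowledge they are the first to identify the ground state exactly in a helical background.

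\medskip
We start from the static equation of \cite{GA1},
\begin{equation}
D_iD_i\phi=g\phi(|\phi|^2-\lambda^2),\qquad D=\nabla-ieA-ifQ .
\end{equation}
Here $Q$ is a prescribed smooth periodic vector field on flat space and $A$ is dynamical. The energy density is $|D\phi|^2+\frac g2(|\phi|^2-\lambda^2)^2+\frac12|\curl A|^2$, and the masses are $M_A^2=2e^2\lambda^2$ and $M_H^2=2g\lambda^2$. Measure lengths in units of $1/M_A$ and put
\[
\psi=\phi/\lambda,\qquad a=(eA+fQ)/M_A,\qquad q=fQ/M_A,\qquad \kappa^2=g/2e^2 .
\]
Up to a constant factor the energy is
\begin{equation}
E=\int_T|(\nabla-ia)\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2+|\curl(a-q)|^2 ,
\end{equation}
and the field equations are
\begin{equation}\label{EL}
-(\nabla-ia)^2\psi=\kappa^2(1-|\psi|^2)\psi,\qquad
\curl\curl(a-q)=\im\bar\psi(\nabla-ia)\psi .
\end{equation}
The cell is $T=\mathbb R^3/\Lambda$, where $\Lambda$ is any lattice of periods of $q$, however large. The fields $\psi$ and $a$ are a section and a connection of any Hermitian line bundle over $T$. Vortex lattices with any net flux are therefore admitted. So is every compactly supported perturbation of a periodic state, by repeating it in a large cell.

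Let us first find the torsions for which both conclusions of \cite{GA1} hold. For $k>0$ put
\[
n=(\sin kz,\cos kz,0),\qquad m=(\cos kz,-\sin kz,0).
\]
The frame $(m,n,\hat z)$ is right-handed, with $\partial_zn=km$, $\partial_zm=-kn$ and $\curl n=kn$.

\medskip\noindent
{\bf (A)} {\it Suppose a periodic solution of (\ref{EL}) has constant $|\psi|^2=s>0$, and $\curl(a-q)=-\chi\curl q$ with $\chi$ constant. Then either $\curl q=0$ and $s=1$, or, up to an isometry and the addition of a curl-free field,}
\begin{equation}\label{helix}
q=(H/k)\,n\qquad\mbox{\it for some } H,k>0,\qquad \chi=s/(k^2+s).
\end{equation}

To prove this, take the gauge $\psi=\sqrt s$. Then $a$ is periodic and
\[
|a|^2=\kappa^2(1-s),\qquad \operatorname{div}a=0,\qquad \curl\curl(a-q)=-sa .
\]
If $a=0$, then $s=1$, and integration by parts gives $\curl q=0$. Suppose $a\ne0$, which excludes $\chi=0$. If $\chi=1$, then $a$ is curl-free and divergence-free, hence constant. This is impossible because $sa$ has zero mean. Therefore $-\Delta a=k^2a$, where $k^2=s(1-\chi)/\chi$ is nonzero and hence positive.

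It follows that $a=\sum c_\xi e^{i\xi\cdot x}$, summed over a finite symmetric subset of the sphere $|\xi|=k$, with $c_\xi\ne0$ and $\xi\cdot c_\xi=0$. Since $a\cdot a$ is constant, its Fourier coefficient at $2\xi$ gives $c_\xi\cdot c_\xi=0$. Thus $\re c_\xi$ and $\im c_\xi$ are orthogonal, have equal length and span $\xi^\perp$.

If the convex hull of the frequencies is not a segment, it has an edge $[\xi,\xi']$ with $\xi'\neq\pm\xi$. No other pair of frequencies adds up to $\xi+\xi'$, so $c_\xi\cdot c_{\xi'}=0$. Orthogonal null vectors in $\mathbb C^3$ are parallel, so $\xi^\perp=\xi'^\perp$, a contradiction. Hence $a$ is a helix, and $\curl q=\curl a/(1-\chi)$ gives (\ref{helix}). This proves (A). A related fact for Beltrami fields of constant length is Lemma 7 of \cite{LM}.

\medskip
From now on $q$ is the helix (\ref{helix}). The fields $\psi=\sqrt s$, $a=ktn/2$ solve (\ref{EL}) when
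\begin{equation}\label{st}
t=\frac{2\kappa}{k}\sqrt{1-s},\qquad H=\frac t2(k^2+s).
\end{equation}
Put $s_*=\max(0,1-k^2/2)$. As $s$ increases from $s_*$ to $1$, the value of $H$ in (\ref{st}) decreases strictly to zero from
\[
H_*=\begin{cases}\kappa(2+k^2)/(2\sqrt2),&k^2\le2,\\ \kappa k,&k^2\ge2.\end{cases}
\]
For $0<H\le H_*$ this defines $s\in[s_*,1)$ and $t$, and we call the solution the {\it shifted vacuum}. For $H>H_*$ we keep $s=s_*$ and the corresponding $t$. With $\delta=\max(0,H-H_*)$ we always have
\begin{equation}\label{tbound}
H=\frac t2(k^2+s)+\delta,\qquad 0<t\le\min(\sqrt2\kappa,\,2\kappa/k).
\end{equation}
Define
\[
\varepsilon_0=\frac{\kappa^2}{2}-\frac{2\kappa^2-t^2}{4}\,s^2 .
\]
For $H\le H_*$ this is the energy density of the shifted vacuum, as (\ref{main}) below shows. It is less than $\kappa^2/2$ for $H<H_*$. For $H\ge H_*$ it equals $\kappa^2/2$, the energy density of the normal state $\psi=0$, $\curl a=\curl q$.

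The {\it uniform states} are the shifted vacuum for $H\le H_*$ and the normal state for $H\ge H_*$, up to gauge. We call $(\kappa,k)$ {\it rigid} if, for every $H>0$, every cell and every bundle,
\[
E\ge\varepsilon_0|T|,\quad\mbox{with equality only for the uniform states.}
\]
Let $k_c(\kappa)$ be the supremum of the wavenumbers that are not rigid. Our main results are the following.

\medskip\noindent
{\bf (B)} {\it If $\kappa\le1/\sqrt2$, or if $k\ge2\kappa$, then $(\kappa,k)$ is rigid.}

\medskip\noindent
{\bf (C)} {\it There is an absolute constant $C_0$ such that, for every $\kappa>1/\sqrt2$,}
\[
\tfrac45(2\kappa^2-1)\le k_c(\kappa)^2\le C_0(2\kappa^2-1).
\]

\noindent
{\bf (D)} {\it There is an absolute constant $\kappa_0$ such that, for $\kappa\ge\kappa_0$, the pair $(\kappa,k)$ is rigid if and only if $k\ge\sqrt2\kappa$.}

\medskip
On each bundle $E$ has a minimizer, by the direct method in the Coulomb gauge. Minimizers are smooth and solve (\ref{EL}), and $|\psi|\le1$ by the maximum principle. To prove rigidity it suffices to show that a minimizer with $E\le\varepsilon_0|T|$ is a uniform state, so we fix such a minimizer. Unmarked norms are those of $L^2(T)$, and $C$ denotes absolute constants.

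Let us first split the energy. For a parameter $\tau>0$ define
\[
\alpha=a-\frac{k\tau}{2}n,\qquad P=-i\nabla-\alpha,\qquad b=\curl\alpha,\qquad
\beta=\curl(a-q)+\frac\tau2|\psi|^2n .
\]
Subscripts $m,n,z$ denote components in the moving frame. The operators $P_m,P_n,P_z$ are symmetric. Put
\[
X=\|P\psi\|,\qquad W=k\langle\psi,P_n\psi\rangle+\int_T b_n|\psi|^2 .
\]
The definitions give
\begin{equation}\label{b}
b=\beta+\Big(H-\frac\tau2(k^2+|\psi|^2)\Big)n .
\end{equation}
Expanding $|(P-k\tau n/2)\psi|^2$ and completing the square in $\curl(a-q)$, we find
\begin{equation}\label{gen}
E-\frac{\kappa^2}{2}|T|=X^2-\tau W+\|\beta\|^2
+\Big(\tau H-\frac{\tau^2k^2}{4}-\kappa^2\Big)\|\psi\|^2
+\frac{2\kappa^2-\tau^2}{4}\int_T|\psi|^4 .
\end{equation}
Unless stated otherwise we take $\tau=t$. With $\sigma=|\psi|^2-s$, equations (\ref{st}) and (\ref{tbound}) then give $b=\beta+(\delta-t\sigma/2)n$ and
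\begin{equation}\label{main}
E-\varepsilon_0|T|=X^2-tW+\|\beta\|^2+\frac{2\kappa^2-t^2}{4}\|\sigma\|^2+t\delta\|\psi\|^2 .
\end{equation}
The last three terms are nonnegative.

It is enough to show that $P\psi=0$, $\beta=0$ and $\delta\psi=0$. Indeed, $|\psi|$ is then constant. If it is nonzero, then $\delta=0$, and $\alpha=0$ in the gauge where $\psi>0$. So $b=0$ and $\sigma=0$, and we have the shifted vacuum. If $\psi=0$ we have the normal state, and $E\le\varepsilon_0|T|$ forces $H\ge H_*$.

\medskip
We now use the commutators of the covariant derivatives. From $[P_i,P_j]=i\epsilon_{ijl}b_l$ we get
\begin{equation}\label{comm}
[P_z,P_m]=i(kP_n+b_n),\qquad [P_z,P_n]=-i(kP_m+b_m),\qquad [P_m,P_n]=ib_z .
\end{equation}
Put $L=P_z+iP_m$. The first commutator gives a twisted form of Bogomolny's identity \cite{Bo},
\begin{equation}\label{bog}
W=\|P_z\psi\|^2+\|P_m\psi\|^2-\|L\psi\|^2 .
\end{equation}
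Consequently
\begin{equation}\label{sos}
X^2-\tau W=(1-\tau)\big(\|P_z\psi\|^2+\|P_m\psi\|^2\big)+\tau\|L\psi\|^2+\|P_n\psi\|^2 .
\end{equation}
Since $b_m=\beta_m$ and $b_z=\beta_z$, the other two commutators give
\begin{equation}\label{hor}
kP_m\psi=i[L,P_n]\psi-(\beta_m-i\beta_z)\psi .
\end{equation}

Suppose $t\le1$. Then (\ref{main}) and (\ref{sos}) write $E-\varepsilon_0|T|$ as a sum of nonnegative terms. Hence $L\psi$, $P_n\psi$, $\beta$ and $\delta\psi$ all vanish. By (\ref{hor}), $P_m\psi=0$, and so $P\psi=0$. Under either hypothesis of (B), (\ref{tbound}) gives $t\le1$. This proves (B).

The choice $\tau=1$ in (\ref{gen}) and (\ref{sos}) also shows that the minimizer is the normal state whenever $\kappa^2\ge1/2$ and $H>\kappa^2+k^2/4$. In proving (C) and (D) we may therefore assume
\begin{equation}\label{Hb}
H\le\kappa^2+k^2/4 .
\end{equation}

\medskip
Let us turn to the upper bound in (C). When $t>1$ the first term of (\ref{sos}) is negative. We control it by recovering the missing derivative from the commutator (\ref{hor}), in the manner of H\"ormander \cite{Ho}.

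For $\kappa>1$, (B) already gives $k_c^2\le4\kappa^2\le4(2\kappa^2-1)$. So assume $1/\sqrt2<\kappa\le1$, $k\le2$ and $1<t\le\sqrt2$. By (\ref{Hb}), $\delta\le2$. Put
\[
R^2=\|L\psi\|^2+\|P_n\psi\|^2+\|\beta\|^2+\delta\|\psi\|^2,\qquad
Y^2=\sum_{i,j}\|P_iP_j\psi\|^2 ,
\]
with Cartesian indices in $Y$. The first field equation reads
\[
P^2\psi=ktP_n\psi-\kappa^2\sigma\psi .
\]
Its scalar product with $\sigma\psi$ gives
\[
\kappa^2\|\sigma\psi\|^2=kt\re\langle\sigma\psi,P_n\psi\rangle-\int_T\sigma|P\psi|^2-\tfrac12\|\nabla\sigma\|^2
\le kt\|\sigma\psi\|X+X^2 .
\]
Hence $\|\sigma\psi\|+\|P^2\psi\|\le CX$. Commuting derivatives and integrating by parts, we have
\[
Y^2\le\|P^2\psi\|^2+\|b\psi\|^2+C\int_T|b|\,|P\psi|^2 .
\]
The formula for $b$ gives $\|b\psi\|\le C(X+R)$ and $|b|\le|\beta|+C$. Also, because $|\psi|\le1$,
\[
\|P\psi\|_{L^4}^4=\sum_j\langle\psi,P_j(|P\psi|^2P_j\psi)\rangle\le C\|P\psi\|_{L^4}^2\,Y .
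\]
Thus $\int_T|b||P\psi|^2\le CX^2+CRY$, and therefore $Y\le C(X+R)$.

Now take the scalar product of (\ref{hor}) with $P_m\psi$:
\[
k\|P_m\psi\|^2\le\|L^\dagger P_m\psi\|\,\|P_n\psi\|+\|P_nP_m\psi\|\,\|L\psi\|+X\|\beta\|\le C(X+R)R .
\]
Since $X^2\le3\|P_m\psi\|^2+2R^2$, it follows that $kX^2\le C(X+R)R$. Considering $X\ge R$ and $X<R$ separately, we obtain $kX\le C_1R$ with $C_1$ absolute. By (\ref{main}) and (\ref{sos}),
\[
E-\varepsilon_0|T|\ge R^2-(t-1)X^2\ge\Big(1-\frac{C_1^2(t-1)}{k^2}\Big)R^2 .
\]
Moreover $t-1\le\sqrt2\kappa-1\le(2\kappa^2-1)/2$. If $k^2>C_1^2(2\kappa^2-1)/2$, we conclude that $R=X=0$. This proves the upper bound in (C).

\medskip
For (D) we must reach $t=\sqrt2$, so the inequality $W\le X^2$ from (\ref{bog}) has to be improved by a factor $\sqrt2$. Rescale lengths by $x\to kx$, so that the helix has wavenumber one. In the rest of the proof of rigidity, $P$, $b$, $\beta$, $W$ and the norms refer to the new coordinates. In particular $P$ is divided by $k$, the fields $b$ and $\beta$ are divided by $k^2$, and (\ref{comm}) and (\ref{bog}) hold with $k=1$.

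We claim that every smooth pair $(\psi,\alpha)$ satisfies
\begin{equation}\label{sharp}
\sqrt2\,W\le X^2+C\|b\|\,N,\qquad N=\|\psi^*P\psi\|,\qquad
\psi^*(x)=\max_{|h|\le\pi/2}|\psi(x+h\hat z)| .
\end{equation}

Let $U_h=e^{ihP_z}$ be translation along $z$ with parallel transport. The proof uses the quarter turn $U=U_{\pi/2}$ and the commuting self-adjoint operators
\[
\mathcal C=\tfrac12(U+U^\dagger)=\cos(\pi P_z/2),\qquad
\mathcal S=\tfrac1{2i}(U-U^\dagger)=\sin(\pi P_z/2).
\]
For a constant horizontal vector $v$, the $h$-derivative of $U_h(v\cdot P)U_h^{-1}$ is $-(\hat z\times v)\cdot b(x+h\hat z)$. A quarter turn sends $n$ to $m$ and $m$ to $-n$. Hence, with $B(x)=\int_0^{\pi/2}b(x+h\hat z)\,dh$,
\begin{equation}\label{turn}
UP_n=(P_m-n\cdot B)U,\qquad UP_m=-(P_n+m\cdot B)U .
\end{equation}
Define
\[
I_1=\re\langle\mathcal C\psi,P_n\psi\rangle+\re\langle\mathcal S\psi,iP_m\psi\rangle,\qquad
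I_2=\langle P_n\psi,\mathcal CP_n\psi\rangle+\langle P_m\psi,\mathcal CP_m\psi\rangle .
\]
Using (\ref{turn}) and the last commutator in (\ref{comm}), we get
\begin{align*}
I_1&=\tfrac12\re\langle\psi,(UP_n-P_mU+UP_m+P_nU)\psi\rangle
=-\tfrac12\int_T(n+m)\cdot B\,\re(\bar\psi U\psi),\\
I_2&=\int_Tb_z\im\big(\bar\psi(U\psi-\psi)\big)
-\re\langle P_n\psi,(n\cdot B)U\psi\rangle-\re\langle P_m\psi,(m\cdot B)U\psi\rangle .
\end{align*}
Since $\int_0^{\pi/2}(n+m)(z-h)\,dh=2n(z)$, a change of variables gives
\[
I_1+\int_Tb_n|\psi|^2=\frac12\int_0^{\pi/2}\!\!\int_T(n+m)(x)\cdot b(x+h\hat z)
\big[|U_h\psi|^2-\re(\bar\psi U\psi)\big]\,dx\,dh .
\]
For $h,h'\in[0,\pi/2]$ we have the pointwise bounds
\[
|U_h\psi(x)|\le\psi^*(x+h'\hat z),\qquad
|U_h\psi-U_{h'}\psi|(x)\le\int_0^{\pi/2}|P\psi|(x+l\hat z)\,dl .
\]
The Cauchy-Schwarz inequality therefore yields
\begin{equation}\label{err}
\Big|I_1+\int_Tb_n|\psi|^2\Big|+|I_2|\le C\|b\|N .
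\end{equation}

Next put $\mu=4/\pi-1\in(0,1)$. We need the elementary inequality
\begin{equation}\label{trig}
\frac{1-\cos\theta}{1+\mu\cos\theta}\le\frac{4\theta^2}{\pi^2}\qquad(\theta\in\mathbb R).
\end{equation}
For $|\theta|\ge\pi$ it holds because the left side is at most $2/(1-\mu)<4$. For $0<|\theta|<\pi$ put $w=|\theta|/2$. The reciprocal of the left side is then $(2/\pi)\csc^2w-\mu$. The Laurent series of $\csc^2w$ contains only even powers, with positive coefficients, so $\csc^2w$ is a convex function of $w^{-2}$. Its tangent at $w=\pi/4$ gives
\[
\csc^2w\ge2-\frac\pi2+\frac{\pi^3}{32w^2},
\]
which is (\ref{trig}).

By the definition of $I_1$,
\[
W=\re\langle(1-\mathcal C)\psi,P_n\psi\rangle-\re\langle\mathcal S\psi,iP_m\psi\rangle+I_1+\int_Tb_n|\psi|^2 .
\]
The operator $G=1+\mu\mathcal C$ is positive and invertible, so
\[
\sqrt2\,|\langle u_1,u_2\rangle|\le\tfrac12\langle u_1,G^{-1}u_1\rangle+\langle u_2,Gu_2\rangle .
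\]
Apply this to the first two terms of $W$, and use (\ref{err}) and $(1-\mathcal C)^2+\mathcal S^2=2(1-\mathcal C)$. The result is
\[
\sqrt2\,W\le\|P_n\psi\|^2+\|P_m\psi\|^2+\langle\psi,(1-\mathcal C)G^{-1}\psi\rangle+C\|b\|N .
\]
By (\ref{trig}) and the spectral theorem, the third term is at most $\|P_z\psi\|^2$. This proves (\ref{sharp}).

\medskip
To use (\ref{sharp}) near $H_*$, where the gap is small, we need a bound on $N$ that reflects this smallness. By (B) we may assume $\sqrt2\kappa\le k<2\kappa$. We also take $\kappa\ge2$, so that $s_*=0$ and $H_*=\kappa k$. We shall only use values $\tau\le3/2$. For our minimizer we claim that
\begin{equation}\label{N}
N\le CZ,\qquad Z^2=sX^2+\|\sigma\|^2 .
\end{equation}

Indeed, since $\kappa^2/k^2\le1/2$, the rescaled field equation gives
\[
-\Delta|\psi|^2+2|(P-\tau n/2)\psi|^2\le|\psi|^2 .
\]
Regard the moduli as periodic functions on $\mathbb R^3$, and let $\Omega_r$ be the ball of radius $r$ about a point $x_0$. The local maximum principle for subsolutions (\cite{GT}, Theorem 9.20) bounds the supremum of $|\psi|^2$ on $\Omega_3$ by $C\int_{\Omega_4}|\psi|^2$. Testing the inequality with a cutoff function bounds $\int_{\Omega_1}|P\psi|^2$ by the same quantity. Therefore
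\[
\sup_{\Omega_1}(\psi^*)^2+\int_{\Omega_1}|P\psi|^2\le C(s+d),\qquad d=\int_{\Omega_4}|\sigma| .
\]
If $d\le s$, then $\int_{\Omega_1}|\psi^*P\psi|^2\le Cs\int_{\Omega_1}|P\psi|^2$. If $d>s$, the same integral is at most $Cd^2\le C\int_{\Omega_4}\sigma^2$. Integration over $x_0\in T$ gives (\ref{N}).

Write $\mathcal E=k(E-\varepsilon_0|T|)$, with $E$ and $|T|$ in the original units. In our parameter range $(2\kappa^2-\tau^2)/4k^2\ge1/16$. There are two cases.

In the first case $H\le H_*$ and $\tau=t\le\sqrt{2(1-s)}$. The rescaled identity (\ref{main}) gives
\[
\mathcal E\ge X^2-tW+k^2\|\beta\|^2+\tfrac1{16}\|\sigma\|^2,\qquad b=\beta-\frac{t\sigma}{2k^2}\,n .
\]
We have $1-t/\sqrt2\ge s/2$ and $\|b\|\le\|\beta\|+k^{-2}Z$. So (\ref{sharp}) and (\ref{N}) give
\begin{equation}\label{fin}
\mathcal E\ge\tfrac1{16}Z^2+k^2\|\beta\|^2-C\big(\|\beta\|+k^{-2}Z\big)Z .
\end{equation}

In the second case $H>H_*$, so $s=0$ and $Z=\|\sigma\|$. Here we choose $\tau=2H/k^2$, and (\ref{Hb}) gives $2\kappa/k<\tau\le3/2$. From (\ref{b}) and (\ref{gen}) we get $b=\beta-\tau\sigma n/2k^2$ and
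\[
\mathcal E\ge X^2-\tau W+\Big(\frac{\tau^2}{4}-\frac{\kappa^2}{k^2}\Big)\|\psi\|^2+k^2\|\beta\|^2+\tfrac1{16}Z^2 .
\]
If $\tau\le\sqrt2$, then (\ref{fin}) follows at once from (\ref{sharp}) and (\ref{N}). Otherwise write $\tau=(1-\eta)\sqrt2+2\eta$ with $0<\eta<1$. Identity (\ref{bog}) and $\|(P_n-\frac12)\psi\|^2\ge0$ give
\[
2W\le X^2+\tfrac14\|\psi\|^2+\|b\|Z .
\]
Averaging this with (\ref{sharp}), with weights $\eta$ and $1-\eta$, we obtain
\[
\tau W\le X^2+\tfrac\eta4\|\psi\|^2+C\|b\|Z .
\]
Since $\tau^2/4-\kappa^2/k^2\ge(\tau^2-2)/4\ge(\sqrt2-1)\eta>\eta/4$, we again have (\ref{fin}).

The right side of (\ref{fin}) is a positive definite form in $(Z,\|\beta\|)$ once $k$ exceeds an absolute constant. As $k\ge\sqrt2\kappa$, this holds for $\kappa\ge\kappa_0$ with $\kappa_0\ge2$ absolute. Then $\mathcal E\le0$ forces $Z=0$ and $\beta=0$. If $s>0$, this gives $P\psi=0$ and we are in the first case, where $\delta=0$. If $s=0$, it gives the normal state. This proves rigidity in (D).

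\medskip
It remains to show that rigidity fails below the stated thresholds. This part is linear, and uses the Mathieu operator as in \cite{NS}. Return to the original units. Take $H=H_*$, so that $\varepsilon_0=\kappa^2/2$, and put $q_0=H_*/k$. For $a=q$ and $\psi=\epsilon e^{ipy}u(z)$ with $u$ real and periodic, on a suitable cell,
\begin{equation}\label{trial}
E-\varepsilon_0|T|=\epsilon^2\int_T\Big[u'^2+(p^2+q_0^2-2pq_0\cos kz-\kappa^2)u^2\Big]+O(\epsilon^4).
\end{equation}

Suppose first that $2\le k^2<2\kappa^2$. Then $q_0=\kappa$. For $u=1+(2p\kappa/k^2)\cos kz$ the integrand has mean $p^2(1-2\kappa^2/k^2)+O(p^4)$, which is negative for small $p\neq0$.

Suppose next that $k^2\le\min\big(2,\,2(\sqrt2\kappa-1)\big)$. Then $H_*\le\kappa^2$. Take $p=q_0$, and note that $2q_0^2(1-\cos kz)<H_*^2z^2$ for $z\ne0$. On the line, the Gaussian $e^{-H_*z^2/2}$ therefore has Rayleigh quotient strictly below $H_*$ for the operator $-\partial_z^2+2q_0^2(1-\cos kz)$. Cutting it off and repeating it with a long period makes the integral in (\ref{trial}) negative.

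In both cases $E<\varepsilon_0|T|$ for small $\epsilon$. By continuity this persists for $H$ slightly below $H_*$, so the shifted vacuum itself is beaten. For $\kappa\ge\sqrt2$ the two cases cover every $k<\sqrt2\kappa$, which completes (D). For $\kappa>1$ the first case gives $k_c^2\ge2\kappa^2$. For $1/\sqrt2<\kappa\le1$ the second gives
\[
k_c^2\ge\frac{2(2\kappa^2-1)}{\sqrt2\kappa+1}\ge\tfrac45(2\kappa^2-1).
\]
This completes (C).

\medskip
Finally, let us restore the physical units, with $K=kM_A$ the wavenumber of the torsion. The shifted vacuum is
\begin{equation}\label{phys}
|\phi|^2=\lambda^2-\frac{f^2|Q|^2}{g}(1-\chi)^2,\qquad
F_{ij}=-\chi\frac fe(\partial_iQ_j-\partial_jQ_i),\qquad
\chi=\frac{2e^2|\phi|^2}{K^2+2e^2|\phi|^2}.
\end{equation}
The two effects proposed in \cite{GA1} are opposite limits of this solution. For $K\gg M_A$ the torsion is unscreened, and $|\phi|^2$ is lowered by $f^2|Q|^2/g$. For $K\ll M_A$ the Maxwell field cancels the curl of the torsion, as in the proposed relation between the two, up to sign. A curl-free torsion produces no shift.

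In the rigid range the whole phase diagram follows. For $K\ge\sqrt2M_A$ the gap closes continuously at $|fQ|=\sqrt g\,\lambda$. For $K<\sqrt2M_A$ the value of $|\phi|^2$ jumps from $\lambda^2(1-K^2/2M_A^2)$ to zero at $H=H_*$. Rigidity holds for every pitch exactly when $M_H\le M_A$. When $M_H>M_A$, a twist with $K^2>C_0(M_H^2-M_A^2)$ eliminates the mixed state at every torsion strength. When $M_H/M_A\ge\sqrt2\kappa_0$, the exact condition for rigidity is $K\ge M_H$.

The same statements hold for an ordinary superconductor in the helical applied field $Hn$. Throughout, the torsion has been a prescribed background, as in \cite{GA1}. We have not evaluated $C_0$ or $\kappa_0$, and for $1/\sqrt2<\kappa<\kappa_0$ we have determined $k_c$ only up to constant factors.

\begin{thebibliography}{99}
\bibitem{DR} R. D'Auria and T. Regge, Nucl. Phys. B 195 (1982) 308.
\bibitem{GA1} L. C. Garcia de Andrade, On superconductors and torsion vortices, arXiv:cond-mat/9812263.
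\bibitem{GA2} L. C. Garcia de Andrade, arXiv:cond-mat/9812352 and arXiv:gr-qc/9901005.
\bibitem{BV} E. I. Blount and C. M. Varma, Phys. Rev. Lett. 42 (1979) 1079.
\bibitem{Ku} M. L. Kuli\'c, C. R. Physique 7 (2006) 4.
\bibitem{NS} T. Neupert and M. Sigrist, Coexistence of ferromagnetism and superconductivity in noncentrosymmetric materials with cubic symmetry, arXiv:1107.5954.
\bibitem{HK} B. Helffer and A. Kachmar, Helical magnetic fields and semi-classical asymptotics of the lowest eigenvalue, arXiv:2204.09880.
\bibitem{Ro} C. Rom\'an, On the first critical field in the 3D Ginzburg-Landau model of superconductivity, arXiv:1802.09390.
\bibitem{LM} X. Li and C. Melcher, Lattice solutions in a Ginzburg-Landau model for a chiral magnet, arXiv:2002.12225.
\bibitem{Bo} E. B. Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.
\bibitem{Ho} L. H\"ormander, Acta Math. 119 (1967) 147.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer (1983).
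\end{thebibliography}
\end{document}
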